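\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rodd}{\mathcal{R}^{odd}}

\begin{document}

\title[Equivalence of odd generating families]{Equivalence of Odd Generating Families\\ from a Legendre Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The singularities on shell of the improper affine spheres attached to a Lagrangian submanifold are described by odd generating families. Craizer, Domitrz and Rios proved, by the homotopy method, that two such families are fibred $\Rodd$-equivalent exactly when their Lagrangian maps are $\Z_2$-symmetrically equivalent. We give a short proof of this theorem, for smooth and for real analytic germs, using only Taylor's formula and the implicit function theorem. An odd change of variables takes each family to a normal form given by its own Legendre transform, and this normal form can be read off from the Lagrangian submanifold.
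\end{abstract}

\maketitle

\section{Introduction}

A hypersurface of affine space is called an improper affine sphere (IAS) when its Blaschke normal has constant direction. Locally, it is the graph of a solution of $\det(D^2u)=\pm1$. Two classes of even dimensional IAS, the center-chord and the special ones, were studied in \cite{CDR1}. In \cite{CDR2}, Craizer, Domitrz and Rios attach an IAS of each class to a Lagrangian submanifold $\{p=dS(q)\}$ of $\R^{2n}$, with $S$ real analytic in the special case. Their singularities on shell are described by the generating families
\begin{equation}\label{ias}
\begin{aligned}
G_{cc}(\beta,q,p)&=\tfrac12\big(S(q+\beta)-S(q-\beta)\big)-p\cdot\beta,\\
G_{sp}(\beta,q,p)&=\operatorname{Im}S(q+i\beta)-p\cdot\beta .
\end{aligned}
\end{equation}

Both families are odd in $\beta$, so the Lagrangian submanifolds that they generate are symmetric along the fibres of phase space. Simple odd singularities and their versal deformations were classified in \cite{DMR}. The link between this classification and the geometry is the following theorem, the main result of \cite[Section 4]{CDR2}. Its terms are defined in section \ref{defs}.

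\begin{theorem}\label{main}
Let $L$ and $L'$ be fibred-$\Z_2$-symmetric Lagrangian submanifold-germs of $T^*\R^m$, and let $F$ and $G$ be any odd generating families of $L$ and $L'$, respectively. Then $\pi|_L$ and $\pi|_{L'}$ are $\Z_2$-symmetrically Lagrangian equivalent if and only if $F$ and $G$ are fibred $\Rodd$-equivalent. This holds in the smooth category and in the real analytic category.
\end{theorem}

The difficulty is to show that two odd families of the same $L$ are equivalent. The proof in \cite[Section 6]{CDR2}, the only one we know, adapts \cite[Section 19.5]{AGV}. Both families are first made ``special'', so that they agree to first order along a common critical set, and are then joined by a path $F_t$. Their difference is divided by the derivatives $\partial F_t/\partial\beta_i$ in coordinates depending on $t$. The resulting vector field is integrated, and its flow is shown to be odd. The homotopy method is also used for global generating functions, see for instance \cite{CS}.

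The closest precedent for our argument is H\"ormander's proof of the equivalence of phase functions, where there is no symmetry \cite[Theorem 3.1.6]{Hor}. He too begins by matching two families to first order along a common critical set. He then writes their difference as a quadratic expression in the derivatives along the fibre, and removes it by a substitution involving an unknown matrix. The equation for this matrix is solved by the implicit function theorem when the difference is small, and a deformation argument covers the general case. A similar substitution underlies Tougeron's implicit function theorem \cite{Tou}.

We borrow the unknown matrix from H\"ormander, but apply it to a single family. After a suitable splitting $\lambda=(x,y)$ of the parameters, the Hessian of $F$ in $(\beta,x)$ is nondegenerate, so $F$ has a Legendre transform $f(\xi,y)$ in these variables. One Taylor expansion, along straight segments in the original coordinates, then brings $F$ to the form
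\[
f(\xi,y)+\xi\cdot x .
\]
This is the classical family built from a generating function of $L$ (cf. \cite[Section 19.3]{AGV}), and $L$ determines it. Thus two families never have to be matched, no function is divided along a critical set, and there is neither a deformation nor a differential equation. Oddness of the change of variables comes from uniqueness in the implicit function theorem. No result of the works cited above is used in the proof.

This paper is organized as follows. Section \ref{defs} contains the definitions and two standard lemmas, with their proofs. In section \ref{nf} we obtain the normal form, and in section \ref{proof} we deduce Theorem \ref{main}.

\section{Symmetric Lagrangian map-germs and odd families}\label{defs}

\begin{notation}
All germs are taken at the origin, and are either all smooth or all real analytic. Subscripts denote partial derivatives and gradients are column vectors, so that $F_{\beta\lambda}$ is the matrix $(\partial^2F/\partial\beta_i\partial\lambda_j)$. On $T^*\R^m$ we use coordinates $(\kappa,\lambda)$ and write
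\[
\omega=\sum_{i=1}^m d\kappa_i\wedge d\lambda_i,\qquad \pi(\kappa,\lambda)=\lambda,\qquad \zeta(\kappa,\lambda)=(-\kappa,\lambda).
\]
\end{notation}

\subsection{$\Z_2$-symmetric Lagrangian equivalence}

The definitions in this section are those of \cite{CDR2}.

\begin{definition}
A Lagrangian submanifold-germ $L\subset T^*\R^m$ is \emph{fibred-$\Z_2$-symmetric} if $\zeta(L)=L$. A symplectomorphism-germ is \emph{odd fibred} if it sends fibres of $\pi$ to fibres and commutes with $\zeta$. The maps $\pi|_L$ and $\pi|_{L'}$ are \emph{$\Z_2$-symmetrically Lagrangian equivalent} if some odd fibred symplectomorphism-germ takes $L$ to $L'$.
\end{definition}

\begin{lemma}\label{lift}
The odd fibred symplectomorphism-germs are exactly the cotangent lifts
\[
\hat\Lambda(\kappa,\lambda)=\big((d\Lambda(\lambda)^{T})^{-1}\kappa,\ \Lambda(\lambda)\big)
\]
of diffeomorphism-germs $\Lambda$ of $(\R^m,0)$.
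\end{lemma}

\begin{proof}
A lift preserves $\kappa\cdot d\lambda$ and is linear on fibres, so it is symplectic and odd fibred. Conversely, an odd fibred symplectomorphism-germ $\chi$ covers a diffeomorphism-germ $\Lambda$ of the base. Write $\hat\Lambda^{-1}\circ\chi=(K(\kappa,\lambda),\lambda)$. Comparing coefficients of $d\kappa_j\wedge d\lambda_i$ in $\sum dK_i\wedge d\lambda_i=\omega$ gives $K_\kappa=I$. Since $K$ is odd in $\kappa$, it follows that $K=\kappa$.
\end{proof}

\subsection{Odd generating families}

\begin{definition}
An \emph{odd generating family} is a germ $F:(\R^n\times\R^m,0)\to\R$ such that $F(-\beta,\lambda)=-F(\beta,\lambda)$, $F_\beta(0)=0$, and $F_\beta$ is a submersion at $0$. It \emph{generates} the germ $L_F$, the image of the critical set $\Sigma(F)=\{F_\beta=0\}$ under the map
\[
\iota_F(\beta,\lambda)=\big(F_\lambda(\beta,\lambda),\lambda\big)\in T^*\R^m .
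\]
\end{definition}

The submersion condition is the usual regularity of a generating family, called $\rho$-regularity in \cite{CDR2}. Differentiating $F(-\beta,\lambda)=-F(\beta,\lambda)$ shows that, as functions of $\beta$,
\begin{equation}\label{parity}
F_\beta,\ F_{\beta\lambda}\ \text{ are even},\qquad F_\lambda,\ F_{\beta\beta},\ F_{\lambda\lambda}\ \text{ are odd}.
\end{equation}
In particular, the last three vanish at the origin.

\begin{definition}
A diffeomorphism-germ of $(\R^n\times\R^m,0)$ is \emph{odd fibred} if it has the form $\Psi(\beta,\lambda)=(\Phi(\beta,\lambda),\Lambda(\lambda))$ with $\Phi$ odd in $\beta$. Such germs form a group. Two odd generating families $F$ and $G$ are \emph{fibred $\Rodd$-equivalent} if they have the same number $n$ of variables and $F=G\circ\Psi$ for some odd fibred $\Psi$.
\end{definition}

\begin{lemma}\label{basic}
Let $F$ be an odd generating family with $n$ variables.
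\begin{enumerate}
\item The matrix $F_{\beta\lambda}(0)$ has rank $n$, the germ $L_F$ is a submanifold, and
\[
d\pi(T_0L_F)=\ker F_{\beta\lambda}(0).
\]
\item If $\Psi=(\Phi,\Lambda)$ is an odd fibred diffeomorphism-germ, then $H=F\circ\Psi$ is an odd generating family and $\hat\Lambda(L_H)=L_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $M=F_{\beta\lambda}(0)$. By \eqref{parity}, the differentials of $F_\beta$ and $\iota_F$ at $0$ send $(\dot\beta,\dot\lambda)$ to $M\dot\lambda$ and $(M^T\dot\beta,\dot\lambda)$, respectively. The first is onto, so $M$ has rank $n$ and $T_0\Sigma(F)=\R^n\times\ker M$. The second is therefore injective, and $T_0L_F=\operatorname{im}M^T\times\ker M$.

(2) The germ $H$ is odd, and
\[
H_\beta=\Phi_\beta^T\,(F_\beta\circ\Psi),\qquad
H_\lambda=\Phi_\lambda^T\,(F_\beta\circ\Psi)+d\Lambda^T\,(F_\lambda\circ\Psi).
\]
As $\Phi_\beta$ is invertible, $H_\beta$ vanishes and is a submersion at $0$, and $\Psi(\Sigma(H))=\Sigma(F)$. On $\Sigma(H)$, the second formula reads $\hat\Lambda\circ\iota_H=\iota_F\circ\Psi$.
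\end{proof}

\section{The normal form of an odd generating family}\label{nf}

\subsection{Reduction to the Legendre transform}

By Lemma \ref{basic}(1), we can choose $n$ linearly independent columns of $F_{\beta\lambda}(0)$. Call the corresponding parameters $x$ and the remaining ones $y$. We write $\lambda=(x,y)$ and, accordingly, $\kappa=(\xi,\eta)$.

\begin{proposition}\label{normal}
Let $F$ be an odd generating family for which $B=F_{\beta x}(0)$ is invertible. Then there are an odd fibred diffeomorphism-germ $\Psi(\xi,\lambda)=(\Phi(\xi,\lambda),\lambda)$ and a function-germ $f(\xi,y)$, with $f(0)=0$, such that
\begin{equation}\label{eq:normal}
F\circ\Psi(\xi,x,y)=f(\xi,y)+\xi\cdot x .
\end{equation}
Moreover,
\begin{equation}\label{eq:L}
L_F=\big\{(\xi,\eta,x,y):\ x=-f_\xi(\xi,y),\ \ \eta=f_y(\xi,y)\big\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{parity}, the differential at $0$ of $(F_x,F_\beta)$ with respect to $(\beta,x)$ is the isomorphism $(\dot\beta,\dot x)\mapsto(B^T\dot\beta,B\dot x)$. Hence the system
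\begin{equation}\label{legendre}
F_x(b,a,y)=\xi,\qquad F_\beta(b,a,y)=0
\end{equation}
has a unique solution-germ $b=b(\xi,y)$, $a=a(\xi,y)$ vanishing at $0$, and $B^Tb_\xi(0)=I$. The pair $-b(-\xi,y)$, $a(-\xi,y)$ is also a solution, so $b$ is odd and $a$ is even in $\xi$. Define the Legendre transform
\[
f(\xi,y)=F(b,a,y)-\xi\cdot a .
\]

Put $v=x-a(\xi,y)$, and let $W$ be an $n\times n$ matrix, regarded for now as an independent variable. Apply Taylor's formula to $t\mapsto F(b+tWv,\,a+tv,\,y)$ on $[0,1]$. Its value at $t=0$ is $f+\xi\cdot a$ and, by \eqref{legendre}, its derivative there is $\xi\cdot v$. Therefore
\begin{equation}\label{taylor}
F(b+Wv,\,x,\,y)=f(\xi,y)+\xi\cdot x+v^T\,Q(W,\xi,\lambda)\,v,
\end{equation}
where $Q$ is the $n\times n$ matrix
\[
Q=\int_0^1(1-t)\,\big(W^TF_{\beta\beta}W+2W^TF_{\beta x}+F_{xx}\big)(b+tWv,\,a+tv,\,y)\,dt .
\]
The germ $Q$ is smooth, and it is analytic if $F$ is. At $(\xi,\lambda)=0$ we have $a=b=v=0$. Also, the substitution $(W,\xi)\mapsto(-W,-\xi)$ fixes $a$ and $v$ and changes the sign of $b+tWv$. So \eqref{parity} gives
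\[
Q(W,0,0)=W^TB,\qquad Q(-W,-\xi,\lambda)=-Q(W,\xi,\lambda).
\]
The map $W\mapsto W^TB$ is a linear isomorphism. By the first identity and the implicit function theorem, $Q=0$ has a unique solution-germ $W=W(\xi,\lambda)$ with $W(0)=0$. By the second identity, $-W(-\xi,\lambda)$ is also a solution, so $W$ is odd in $\xi$.

With this $W$, set
\[
\Phi=b+Wv .
\]
Then $\Phi$ is odd in $\xi$. Since $W$ and $v$ both vanish at $0$, the matrix $\Phi_\xi(0)=b_\xi(0)$ is invertible. Thus $\Psi=(\Phi,\lambda)$ is an odd fibred diffeomorphism-germ, and \eqref{taylor} becomes \eqref{eq:normal}.

Finally, by Lemma \ref{basic}(2), the family $f(\xi,y)+\xi\cdot x$ generates $L_F$. Its critical set is $x=-f_\xi$ and its gradient in $\lambda$ is $(\xi,f_y)$, which gives \eqref{eq:L}.
\end{proof}

\subsection{Examples}

\begin{example}
Take $n=m=1$ and $F=\beta(x+x^2)$. Then $b=\xi$, $a=0$, $f=0$ and $Q=(1+x)W+\xi$. Hence $W=-\xi/(1+x)$ and $\Phi=\xi/(1+x)$, and indeed $F(\Phi,x)=\xi x$.
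\end{example}

\begin{example}
Suppose $dS(0)=0$. The families \eqref{ias} are already in normal form, with $x=-p$ and $y=q$. The proof of Proposition \ref{normal} returns $b=\xi$ and $W=0$, and $f$ is respectively
\[
\tfrac12\big(S(q+\xi)-S(q-\xi)\big)\qquad\text{and}\qquad \operatorname{Im}S(q+i\xi).
\]
\end{example}

\begin{remark}
Every fibred-$\Z_2$-symmetric $L$ has an odd generating family, so Theorem \ref{main} applies to all of them. We recall the standard argument (cf. \cite[Section 4.2]{CDR2}). Being Lagrangian and $\zeta$-invariant, $T_0L$ equals $E^\perp\times E$, where $E=d\pi(T_0L)$. If the $x$-space is chosen complementary to $E$, then $(\xi,y)$ are coordinates on $L$. The primitive $\eta\cdot dy-x\cdot d\xi$ of $\omega$ restricts on $L$ to $df$, for a unique $f$ with $f(0)=0$. Since $\zeta$ reverses the sign of this form, $f$ is odd in $\xi$, and $f+\xi\cdot x$ is an odd generating family of $L$.
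\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

If $F=G\circ\Psi$ with $\Psi=(\Phi,\Lambda)$ odd fibred, then $\hat\Lambda(L)=L'$ by Lemma \ref{basic}(2). By Lemma \ref{lift}, this is a $\Z_2$-symmetric Lagrangian equivalence.

Conversely, suppose that $\pi|_L$ and $\pi|_{L'}$ are $\Z_2$-symmetrically Lagrangian equivalent. By Lemma \ref{lift}, $\hat\Lambda(L)=L'$ for some $\Lambda$. The family $G(\beta,\Lambda(\lambda))$ is fibred $\Rodd$-equivalent to $G$ and generates $L$, by Lemma \ref{basic}(2). So we may assume that $L_F=L_G=L$.

By Lemma \ref{basic}(1), the matrices $F_{\beta\lambda}(0)$ and $G_{\beta\lambda}(0)$ have the same kernel, namely $d\pi(T_0L)$. Hence they have the same rank, so $F$ and $G$ have the same number of variables. Their columns also satisfy the same linear relations, so one splitting $\lambda=(x,y)$ makes both $F_{\beta x}(0)$ and $G_{\beta x}(0)$ invertible. Proposition \ref{normal} gives odd fibred $\Psi_1$ and $\Psi_2$ with
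\[
F\circ\Psi_1=f(\xi,y)+\xi\cdot x,\qquad G\circ\Psi_2=g(\xi,y)+\xi\cdot x .
\]
By \eqref{eq:L}, $L$ is the graph over the $(\xi,y)$-space both of $(-f_\xi,f_y)$ and of $(-g_\xi,g_y)$. Thus $df=dg$, and $f=g$ because both vanish at $0$. Therefore
\[
F=G\circ\Psi_2\circ\Psi_1^{-1}.
\]
All germs constructed above are analytic when the data are analytic, so the proof holds in both categories. \qed

\begin{remark}
The version for graph-like Legendrian germs follows at once. Let $\tilde L_F\subset T^*\R^m\times\R$ be the image of $\Sigma(F)$ under $(\iota_F,F)$. If $F=G\circ(\Phi,\Lambda)$, then $\hat\Lambda\times\mathrm{id}$ takes $\tilde L_F$ to $\tilde L_G$. Conversely, if $\hat\Lambda\times\mathrm{id}$ takes $\tilde L_F$ to $\tilde L_G$, then $\hat\Lambda(L_F)=L_G$ and Theorem \ref{main} applies.
\end{remark}

\end{document}
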